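\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\ol}{\overline}
\newcommand{\olp}{\overline{\partial}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tv}{T^{\mathrm{vert}}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\nopagebreak}

\begin{document}

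\title{Deforming symplectic vortices by filling the necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez and Woodward that a
regular strongly stable symplectic vortex with sphere bubbles has a
universal stratified-smooth deformation. Filling each neck with two
holomorphic discs turns the vortex equations on all nearby curves into
equations on a single Sobolev space. One estimate and the contraction
principle then give existence, uniqueness and continuity of the glued
solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we reprove the existence of universal deformations for
symplectic vortices with sphere bubbles. Let $G$ be a compact Lie
group, with an invariant metric identifying $\g$ and $\g^*$. Let
$(X,\omega)$ be a compact Hamiltonian $G$-manifold with moment map
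$\Phi$ and invariant compatible almost complex structure $J$. Let
$\Sigma$ be a compact connected Riemann surface with area form
$\Vol_\Sigma$, and $P\to\Sigma$ a principal $G$-bundle. A {\em
symplectic vortex}, in the sense of Mundet \cite{Mu} and
Cieliebak--Gaio--Salamon \cite{CGS}, is a connection $A$ on $P$ and a
section $u$ of $P(X)=P\times_GX$ satisfying
$$ F_A+\Phi(u)\Vol_\Sigma=0,\qquad \olp_Au=0 .$$
In a sequence of vortices, trees of holomorphic spheres may form in
the fibers of $P(X)$. The limits are called {\em polystable} vortices.
Such a vortex is {\em strongly stable} if only finitely many gauge
transformations fix its principal component, and {\em regular} if its
linearized operator is onto; the full definitions are recalled in
Section \ref{nodal}. The following is the main result of
Gonz\'alez--Woodward \cite{GW}.

\begin{theorem}\label{main}
Every regular strongly stable vortex from $\Sigma$ to $X$, with any
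number of markings and bubbles, has a universal stratified-smooth
deformation. This deformation is strongly universal: it is universal
for each of its fibers, and two fibers are isomorphic exactly when
they are related by the automorphism group of the central fiber.
\end{theorem}

The proof in \cite{GW} adapts the gluing construction for holomorphic
maps, for which see McDuff--Salamon \cite[Chapter 10]{MS} or Pardon
\cite[Appendix B]{Pa}. It requires an approximate solution, a right
inverse built with logarithmic cutoff functions, and a quadratic
estimate, all uniform over a family of Sobolev spaces. To see that
each nearby vortex occurs once, it also requires exponential decay on
the necks, a gluing theorem for indices, and differentiability in the
gluing parameter for a suitable gluing profile. None of these is used
here.

Instead we observe that a function on the annulus $xy=t$ splits, along
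the middle circle, into positive and negative frequencies. The two
parts extend holomorphically over the two discs that were removed in
forming the annulus. In this way every section over a glued curve
comes from a section over the nodal curve, and the vortex equations on
all nearby curves become equations on one Sobolev space. Proposition
\ref{estimate} says that the difference quotients of these equations
approach the linearized operator of the nodal vortex. In it, one of
the two points compared need only be close to that vortex in the
supremum norm. The contraction principle therefore gives existence of
solutions together with their uniqueness in a $C^0$-neighborhood.
Applying the same statement at the neighboring solutions gives
continuity. What remains is to choose slices for the symmetries.

Several of the ingredients have appeared before. The $L^p$ norms on
the neck are those of \cite{MS}. Sikorav \cite{Sik} applies the Cauchy
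transform to the two halves of the neck in order to pass from $C^0$ to
$W^{1,p}$ bounds, within the usual gluing scheme. Hardy decompositions
replace that scheme in Robbin--Ruan--Salamon \cite{RRS}, for
integrable targets, and in Sim\v{c}evi\'c \cite{Sim}, for Floer strips;
both intersect Hilbert manifolds of boundary values. The idea of
adding an auxiliary linear equation so as to work on a fixed space is
that of the filled section of Hofer--Wysocki--Zehnder \cite{HWZ}. Their
filling lives on an infinite cylinder and is studied by scale
calculus; see Liu \cite{Liu} for a variant, and Swaminathan \cite{Sw}
for an application to universal families of holomorphic maps.
Hutchings--Taubes \cite{HT} also glue by solving equations on the
unglued pieces. Stabilization by extra markings is standard
\cite{FO,GW}. Our contribution is the filling by holomorphic discs and
the single estimate that it permits. We do not discuss the
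non-canonical $C^1$-structure on the moduli space, which is a separate
result of \cite{GW}.

\section{Deformations of parametrized curves}

This section recalls the facts about domains that we need, first for
holomorphic families and then for stratified-smooth ones.

\subsection{Holomorphic families of parametrized curves}\label{curves}

A {\em parametrized curve} is a compact connected nodal curve $C$ with
distinct smooth markings $z_1,\dots,z_n$ and a holomorphic map
$v:C\to\Sigma$ of the following kind. One component, the {\em principal
component}, maps isomorphically to $\Sigma$. The others, the {\em
bubbles}, form trees of spheres, each of which is contracted to an
{\em attaching point} in $\Sigma$. Nodes and markings are called {\em
special points}. Isomorphisms are required to preserve $v$ and the
markings. The curve is {\em stable} if each bubble has at least three
special points, and then it has no non-trivial automorphisms. A {\em
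holomorphic family} is a proper flat family of such curves over a
complex manifold, with holomorphic markings and holomorphic $v$.

Stable parametrized curves are stable maps to $\Sigma$, and their
moduli space is the Fulton--MacPherson space. We use the following
classical facts \cite{FM,BM}.

\begin{theorem}\label{FM}
The stable parametrized curves with $n$ markings form a complex
manifold $\ol{M}_n(\Sigma)$ carrying a holomorphic family $\cC$, whose
fiber $C_b$ is the curve represented by $b$.
\begin{enumerate}
\item Near a node $w$ of $C_{b_0}$ the family has the form
$\{(x,y,b): xy=t_w(b)\}$, and the functions $t_w$ are part of a
holomorphic coordinate system centered at $b_0$.
\item For any holomorphic family of parametrized curves with $n$
markings, contraction of the unstable bubbles defines a holomorphic
map of families to $\cC$. Where the fibers are stable, it identifies
the family with a pull-back of $\cC$.
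\end{enumerate}
\end{theorem}

Fix $b_0$, put $C=C_{b_0}$, and let $b$ be close to $b_0$. We call
$\{|x|,|y|\le1\}$ the {\em neck} at $w$; by rescaling the coordinates,
the necks may be taken as small as we like. In $C$ a neck is a pair of
unit discs. Put $r_w=|t_w(b)|^{1/2}$, and let $\Delta_b\subset C$ be
the union over all nodes of the discs $|x|<r_w$ and $|y|<r_w$.
Trivializing the family smoothly outside the necks, we obtain maps
$$ e_b: C\setminus\Delta_b\to C_b,\qquad e_{b_0}=\mathrm{id},$$
which depend smoothly on $b$ outside the necks, and on the necks are
given by $x\mapsto(x,t_w/x)$ and $y\mapsto(t_w/y,y)$. They present
$C_b$ as $C\setminus\Delta_b$ with the circles $|x|=r_w$ and $|y|=r_w$
identified by $xy=t_w$. Since $|t_w/x^2|\le1$ for $|x|\ge r_w$, the
$e_b$ have uniformly bounded first derivatives as maps to $\cC$. As
$b\to b_0$ they converge uniformly, and smoothly away from the nodes.

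\subsection{Stratified-smooth families of parametrized curves}

A {\em stratified space} is a topological space partitioned into
smooth manifolds. A map from it to a manifold is {\em
stratified-smooth} if it is continuous, and smooth on each stratum. If
the target is stratified, we also ask that each stratum map locally
into a stratum. A {\em stratified-smooth family} $C_S\to S$ of
parametrized curves is locally the pull-back of a holomorphic family
by a stratified-smooth map to its base, and has constant combinatorial
type on each stratum. (This is the description by classifying maps in
\cite[Section 2.2]{GW}.) Over each stratum the normalized fibers form
a smooth fiber bundle, so we may speak of stratified-smooth maps on
$C_S$.

\begin{lemma}\label{classify}
Add to a stratified-smooth family $C_S$ with $n$ markings $l$
stratified-smooth sections, disjoint from each other and from the
special points. Then contraction of the unstable bubbles is a
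stratified-smooth map $C_S\to\cC$, covering a stratified-smooth map
$S\to\ol{M}_{n+l}(\Sigma)$. Where the fibers are stable, it identifies
$C_S$ with the pull-back of $\cC$.
\end{lemma}

\begin{proof}
Locally $C_S$ is pulled back from a holomorphic family. The $l$-tuples
of distinct non-special points in the fibers of that family form a
complex manifold, which carries a holomorphic family with $n+l$
markings. The sections define a stratified-smooth map from $S$ to this
manifold. Compose it with the map of Theorem \ref{FM}(2).
\end{proof}

\section{Deformations of sections over curves}\label{sections}

This section contains the linear analysis. Fix $p>2$ for the rest of
the paper. Sections of class $W^{1,p}$ over a nodal curve are always
required to be continuous at the nodes.

\subsection{Gluing and filling}

Keep the notation of Section \ref{curves}, and give $C$ a conformal
metric that is Euclidean on the discs of each neck. Let $V\to C$ be a
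complex vector bundle, trivialized over each neck, with a metric and a
connection $\nabla$ that are trivial there. Then $V$ descends to
$C_b$. We regard sections and forms over $C_b$ as defined on
$C\setminus\Delta_b$, using $e_b$. Their supremum norms are taken over
that set, and in $L^p(C)$ they are extended by zero.

Consider a neck with $t=t_w(b)\ne0$ and $r=r_w<1/2$. The formulas
$y=t/x$ and $x=t/y$ define a holomorphic map $\iota$ from the two
annuli $r\le|x|\le1$ and $r\le|y|\le1$ to the closure of $\Delta_b$.
Fix a cutoff function $\beta$ on the unit disc, with values in
$[0,1]$, equal to $1$ on the disc of radius $1/2$ and to $0$ near the
boundary. For $\xi\in W^{1,p}(C,V)$ define, on $C\setminus\Delta_b$,
$$ \xi^b=\xi+R_b\xi,\qquad R_b\xi=\beta\,(\xi\circ\iota-\xi(w)). $$
Here and below, terms involving $\iota$ are zero outside the annuli.
On both circles of radius $r$ the value of $\xi^b$ is
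$\xi(x)+\xi(y)-\xi(w)$, where $xy=t$. Hence $\xi^b\in W^{1,p}(C_b,V)$.

\begin{lemma}[Filling]\label{fill}
Every $\zeta\in W^{1,p}(C_b,V)$ equals $\xi^b$ for some
$\xi\in W^{1,p}(C,V)$ that is holomorphic on $\Delta_b$.
\end{lemma}

\begin{proof}
We work on one neck of $C_b$, with coordinate $x$. Cut off $\zeta$ to
a compactly supported function $\zeta'$ that agrees with $\zeta$ near
$|x|=r$. Let $f_+$ and $f_-$ be the Cauchy transforms of the
restrictions of $\olp\zeta'$ to $|x|>r$ and $|x|<r$ respectively. Then
$\zeta'=f_++f_-$, and $f_\pm\in W^{1,p}_{\mathrm{loc}}(\C)$ by the
Calder\'on--Zygmund inequality. The function $f_+$ is holomorphic for
$|x|<r$, while $f_-$ is holomorphic for $|x|>r$ and vanishes at
infinity. On the closure of $\Delta_b$ put
$$ \xi(x)=f_+(x),\qquad \xi(y)=f_+(0)+f_-(t/y). $$
These agree at the node, and they determine $R_b\xi$. On
$C\setminus\Delta_b$ put $\xi=\zeta-R_b\xi$. The two definitions agree
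on the circles because $\zeta=f_++f_-$ there.
\end{proof}

\subsection{Estimates on the neck}

\begin{lemma}\label{neck}
\begin{enumerate}
\item As $b\to b_0$, both $\|R_b\xi\|_\infty$ and
$\|\nabla R_b\xi-\beta\,\iota^*d\xi\|_p$ are $o(1)\|\xi\|_{1,p}$.
\item For a one-form $\alpha$ on $C$ we have
$\|\iota^*\alpha\|_p\le\|\alpha\|_{L^p(\Delta_b)}$. On the part of an
annulus at distance at least $r^{1/2}$ from the node, the $L^p$ norm
of $\iota^*\alpha$ is at most $r^{1-2/p}\|\alpha\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Morrey's inequality bounds $|\xi\circ\iota-\xi(w)|$ by a constant
times $r^{1-2/p}\|\xi\|_{1,p}$, which gives (1). For (2), change
variables. The integral of $|\iota^*\alpha|^p$ becomes the integral of
$|\alpha|^p$ with weight $|\iota'|^{p-2}$. Now $|\iota'(x)|=r^2/|x|^2$
is at most $1$ on the annulus, and at most $r$ where $|x|\ge r^{1/2}$.
\end{proof}

\section{Deformations of nodal vortices}

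We recall the definitions of \cite[Section 4]{GW} and then prove
Theorem \ref{main}.

\subsection{Nodal vortices and their families}\label{nodal}

A {\em nodal vortex} $(C,A,u)$ consists of a parametrized curve $C$, a
smooth connection $A$ on $P$, and a continuous lift $u:C\to P(X)$ of
$v$, smooth on each component, such that
\begin{equation}\label{V}
F_A+\Phi(u_\Sigma)\Vol_\Sigma=0,\qquad \olp_Au=0 .
\end{equation}
Here $u_\Sigma$ is the restriction of $u$ to the principal component.
In a local trivialization of $P$ we have
$\olp_Au=(du+(v^*A)_X(u))^{0,1}$, so that each bubble is a
$J$-holomorphic sphere in a fiber. An {\em isomorphism} $(\phi,g)$
from $(C,A,u)$ to $(C',A',u')$ is an isomorphism $\phi:C\to C'$ and a
gauge transformation $g$ with $gA=A'$ and $gu=u'\circ\phi$. The
infinitesimal gauge action of $\theta\in\Omega^0(\Sigma,P(\g))$ is
$(-d_A\theta,\theta_X(u))$.

The vortex is {\em polystable} if each bubble on which $u$ is constant
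has at least three special points. It is {\em strongly stable} if in
addition the group $\Gamma$ of gauge transformations fixing
$(A,u_\Sigma)$ is finite. In that case $\Aut(C,A,u)$ is finite, since
the kernel of its homomorphism to $\Gamma$ is the automorphism group
of the stable map $u$.

Linearizing \eqref{V} on the fixed curve $C$ gives an operator on
pairs $(a,\xi)$, where $a\in\Omega^1(\Sigma,P(\g))$ and $\xi$ is a
section of $u^*\Tv P(X)$ over the normalization of $C$. Append to it
the jumps of $\xi$ at the nodes and the gauge-fixing operator
$d_A^*a+d\Phi(J\xi)$ on $\Sigma$. The vortex is {\em regular} if the
resulting elliptic operator is onto. We use only the consequence that
the linearization of \eqref{V}, on pairs of class $W^{1,p}$ without
jumps, maps onto $L^p$.

\begin{definition}
A {\em stratified-smooth family} of nodal vortices over $S$ is a
stratified-smooth family of curves $C_S$ with stratified-smooth maps
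$A_S:S\times P\to T^*P\otimes\g$ and $u_S:C_S\to P(X)$, such that each
fiber is a nodal vortex. An {\em isomorphism} of families is a
stratified-smooth family of isomorphisms $(\phi_s,g_s)$. A {\em
deformation} of a vortex is a germ of a family at a base point,
together with an identification of the central fiber with the vortex.
It is {\em universal} if for every deformation over $S'$ there is a
unique germ of a pair consisting of a stratified-smooth pointed map
$\psi:S'\to S$ and an isomorphism with the pull-back by $\psi$ that
respects the identifications of the central fibers.
\end{definition}

Thus only uniform convergence is assumed between different strata. In
Coulomb gauge, standard elliptic theory gives more.

\begin{lemma}\label{regular}
Fix a smooth connection $A$, and consider solutions $(C,A+a,u)$ of
\eqref{V} with $d_A^*a=0$. Those of class $W^{1,p}$ are smooth on each
component. In a continuous family of them, $v^*a$ and $u$ vary
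continuously with all derivatives on compact sets away from the nodes.
\end{lemma}

\begin{proof}
Use a local trivialization of $P$ and a holomorphic coordinate on the
fibers. Since $v$ is holomorphic, $\alpha=v^*a$ and $u$ satisfy an
elliptic system
$$ d\alpha=f_1,\qquad d{*\alpha}=f_2,\qquad
\partial_1u+J(u)\partial_2u=f_3 .$$
The $f_i$ are smooth functions of the coordinate, the values of
$\alpha$ and $u$, and the parameter of the holomorphic family from
which the curves are pulled back. On a small disc $J(u)$ is uniformly
close to a constant. So the Calder\'on--Zygmund inequality bounds the
$W^{1,p}$ norm on a smaller disc, locally uniformly in the family.
Bootstrapping \cite[Appendix B]{MS} gives smoothness and bounds on all
derivatives, and continuity follows by Arzel\`a--Ascoli.
\end{proof}

\subsection{Constructing the universal deformation}

Fix a regular strongly stable vortex $(C,A,u)$ with $n$ markings.

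\step{Step 1: Slices}

We add equations to \eqref{V} until its linearization is invertible.
Let $\h$ be the finite-dimensional kernel of $d_A$ on
$\Omega^0(\Sigma,P(\g))$. Since $\Gamma$ is finite, no non-zero
$\theta\in\h$ has $\theta_X(u_\Sigma)=0$. So there are distinct
non-special points $q_1,\dots,q_k$ on the principal component such
that $\theta\mapsto(\theta_X(u(q_i)))_i$ is injective on $\h$. Choose
a smooth map $\lambda:\prod_iP(X)_{q_i}\to\h$ that vanishes at
$(u(q_i))_i$ and whose derivative there is a left inverse of this
injection. Write $\lambda(u')$ for its value at $(u'_\Sigma(q_i))_i$.
The operator
\begin{equation}\label{gaugeop}
\theta\mapsto-d_A^*d_A\theta+d\lambda(\theta_X(u))
\end{equation}
is triangular with respect to $\h\oplus\h^\perp$, with invertible
diagonal entries. Hence it is invertible as a map $W^{2,p}\to L^p$,
and also as a map $W^{1,2p}\to W^{-1,2p}$.

On a bubble with $j<3$ special points the map $u$ is non-constant. Add
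$3-j$ markings there, at points where $du$ is injective. Call the new
markings $z_{n+1},\dots,z_{n+l}$. Since $\Gamma$ is finite, we can
arrange that
\begin{equation}\label{generic}
\begin{gathered}
\text{the orbits $\Gamma u(z_{n+i})$ are pairwise disjoint, and avoid}\\
\text{the images under $u$ of the nodes and of $z_1,\dots,z_n$.}
\end{gathered}
\end{equation}
Choose smooth functions $h_i:P(X)\to\C$ such that $z_{n+i}$ is a
non-degenerate zero of $h_i\circ u$. With the new markings $C$ is
stable. Let $B\subset\ol{M}_{n+l}(\Sigma)$ be a small coordinate ball
whose center $0$ represents $C$.

Let $\cM$ be the set of triples $m=(b,A',u')$, where $b\in B$, $A'$ is
a continuous connection, and $u':C_b\to P(X)$ is a continuous lift of
$v$. Give it the topology of uniform convergence: $m\to(b_0,A_0,u_0)$
means that $b\to b_0$, that $A'\to A_0$ uniformly, and that the
uniform distance on $C_b$ from $u'$ to a continuous extension of $u_0$
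to $\cC$ tends to zero. We impose \eqref{V} on $(A',u')$, together with
\begin{align}
d_A^*(A'-A)+\lambda(u')&=0,\label{G}\\
h_i(u'(z_{n+i}))&=0,\qquad i=1,\dots,l.\label{H}
\end{align}
The image of $d_A^*$ is orthogonal to $\h$, so \eqref{G} implies
$d_A^*(A'-A)=0$, and Lemma \ref{regular} applies.

At $(0,A,u)$, with $b$ fixed, the linearization of \eqref{V},
\eqref{G}, \eqref{H} is onto. Indeed, that of \eqref{V} is onto by
regularity. Its kernel contains the infinitesimal gauge
transformations, on which the linearization of \eqref{G} is the
surjective operator \eqref{gaugeop}. The common kernel of these two
contains $(0,du(Y))$ for each holomorphic vector field $Y$ on a bubble
that vanishes at the original special points. Such fields take
arbitrary values at the new markings, so the linearization of
\eqref{H} maps the common kernel onto $\C^l$.

By ellipticity the kernel of the whole linearization has finite
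dimension $d$. Its elements are separated by the derivatives of
functions on $\cM$ of the two forms
$$ \int_\Sigma\langle A'-A,\alpha\rangle\Vol_\Sigma,\qquad
f(u'(\sigma(b))), $$
where $\alpha$ is a smooth one-form, $f$ a smooth function on $P(X)$,
and $\sigma$ a holomorphic section of $\cC\to B$. This remains true if
$\sigma(0)$ must avoid a given finite set. Choose $d$ such functions,
forming a map $\mu:\cM\to\R^d$ that vanishes at $(0,A,u)$ and whose
derivative is an isomorphism on the kernel. We may assume that the
sections $\sigma$, $z_{n+i}$, $v^{-1}(q_i)$ are disjoint from each
other and from the nodes. The last equation is
\begin{equation}\label{K}
\mu(m)=c,\qquad c\in\R^d .
\end{equation}

A {\em solution over $(b,c)$} is a point $m=(b,A',u')$, smooth on each
component, satisfying \eqref{V}, \eqref{G}, \eqref{H} and \eqref{K}.
It is {\em non-degenerate} if the linearization of these equations,
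with $b$ and $c$ fixed, is bijective from $W^{1,p}$ to
$L^p\oplus\C^l\oplus\R^d$. By construction $(0,A,u)$ is a
non-degenerate solution over $(0,0)$. The next three steps prove the
following.

\begin{theorem}[Gluing]\label{glue}
Let $m_0$ be any non-degenerate solution, over $s_0=(b_0,c_0)$. There
are open neighborhoods $\cU\subset\cM$ of $m_0$ and
$S\subset B\times\R^d$ of $s_0$ such that, for each $s\in S$, the set
$\cU$ contains exactly one solution $m(s)$ over $s$. This solution is
non-degenerate, and $m(s)\to m_0$ as $s\to s_0$.
\end{theorem}

\step{Step 2: The filled equation}

Write $m_0=(b_0,A+a_0,u_0)$. In Steps 2--4 the letter $C$ denotes
$C_{b_0}$. Trivialize $P$ near $v(w)$ for each node $w$, and take the
necks so small that $u_0$ stays close to $u_0(w)\in X$ on the neck at
$w$. Choose a smooth lift $\bar u:\cC\to P(X)$ of $v$, defined near
$C$, which is uniformly close to $u_0$ on $C$ and is the constant
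$u_0(w)$ on the neck at $w$. Let $V=\bar u^*\Tv P(X)$. On the necks it
is the trivial bundle with fiber $T_{u_0(w)}X$. Lift the maps $e_b$ to
unitary maps of $V$, equal to the identity on the necks and smooth in
$b$ elsewhere. We are then in the setting of Section \ref{sections}.

Using the fiberwise exponential map, write the points of $\cM$ near
$m_0$ as $(b,A+a,\exp_{\bar u}\zeta)$. Here $\zeta$ is a section of
$V$ over $C_b$ with $|\zeta|<\epsilon$, for a fixed $\epsilon$ smaller
than the injectivity radius. The point $m_0$ corresponds to a pair
$\eta_0=(a_0,\xi_0)$, with $\xi_0=0$ at the nodes. Convergence to
$m_0$ means that $b\to b_0$ and $(a,\zeta)\to\eta_0$ uniformly.

Transport $\olp_{A+a}\exp_{\bar u}\zeta$ back to $\bar u$ along the
exponential rays, using an invariant Hermitian connection on $TX$.
Then project it to the $(0,1)$-forms for the complex structure of $C$.
Both operations are invertible for $b$ near $b_0$, and the second is
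the identity on the necks. Our equations become $\cF_b(a,\zeta)=c$,
where $c$ stands for $(0,0,0,0,c)$ and
$$ \cF_b(a,\zeta)=
\big(d_Aa,\ E_b(\zeta)\nabla\zeta,\ d_A^*a,\ 0,\ 0\big)+N_b(a,\zeta).$$
The coefficient $E_b(\zeta)$ is a bundle map depending smoothly on the
value of $\zeta$, and $N_b$ collects the terms in which the unknowns
are not differentiated. The values of $\cF_b$ lie in
$$ \cL=L^p(\Sigma,\Lambda^2\otimes P(\g))\oplus
L^p(C,\Lambda^{0,1}\otimes V)\oplus L^p(\Sigma,P(\g))
\oplus\C^l\oplus\R^d .$$
We need only two properties of these terms.

\begin{itemize}
\item[(E)] As $b\to b_0$, the coefficient $E_b$ and its derivative in
$\zeta$ converge uniformly. On a neck $E_b(\zeta)$ depends only on the
value of $\zeta$, and $E_b(0)$ is the projection $\pi$ onto
$(0,1)$-forms.
\item[(N)] Suppose that $b\to b_0$, that $(a,\zeta)\to\eta_0$
uniformly, and that $(a',\zeta')$ converges uniformly to a continuous
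pair $\hat\eta$. Then, in $\cL$,
$$ N_b(a,\zeta)\to N_{b_0}(\eta_0),\qquad
dN_b(a,\zeta)(a',\zeta')\to dN_{b_0}(\eta_0)\hat\eta .$$
\end{itemize}

Property (E) holds because $\bar u$ is constant on the necks and all
the data are smooth in $b$ elsewhere. Property (N) follows from
dominated convergence. Indeed, the Cauchy--Riemann component of $N_b$
at $z$ depends smoothly on $e_b(z)$, $de_b(z)$, $\zeta(z)$ and
$a(v(e_b(z)))$. These are bounded and converge away from the nodes.
The curvature component at $q\in\Sigma$ depends smoothly on $a(q)$, on
the point over $q$ of the principal component of $C_b$, and on the
value of $\zeta$ there. That point converges unless $q$ is one of the
finitely many attaching points of $C$. The other components involve
only integrals of $a$ and values of $\zeta$ along fixed sections.

Now let
$$ \cW=W^{1,p}(\Sigma,\Lambda^1\otimes P(\g))\oplus W^{1,p}(C,V),$$
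and for $\eta=(a,\xi)\in\cW$ write $\eta^b=(a,\xi^b)$. On the open set
where $|\xi^b|<\epsilon$, define a smooth map to $\cL$ by
\begin{equation}\label{filled}
\hF_b(\eta)=\cF_b(\eta^b)+1_{\Delta_b}\olp\xi-\beta\,\iota^*\olp\xi ,
\end{equation}
where the last two terms are added to the Cauchy--Riemann component.
On $\Delta_b$ that component is just $\olp\xi$, and if it vanishes
there then so does the last term. Therefore
\begin{equation}\label{equiv}
\hF_b(\eta)=c\iff
\xi\text{ is holomorphic on }\Delta_b\text{ and }\cF_b(\eta^b)=c .
\end{equation}
The spaces $\cW$ and $\cL$ do not depend on $b$. We have
$\hF_{b_0}=\cF_{b_0}$, and its derivative $D:\cW\to\cL$ at $\eta_0$ is
invertible by hypothesis.

\step{Step 3: The estimate}

\begin{proposition}\label{estimate}
As $b\to b_0$ we have $\hF_b(\eta_0)\to c_0$. For every $\kappa>0$
there is $\delta>0$ such that
\begin{equation}\label{secant}
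\|\hF_b(\eta_1)-\hF_b(\eta_2)-D(\eta_1-\eta_2)\|_{\cL}
\le\kappa\|\eta_1-\eta_2\|_{1,p}
\end{equation}
for all $\eta_1,\eta_2\in\cW$ and $b$ with
$$ |b-b_0|<\delta,\qquad \|\eta_1^b-\eta_0\|_\infty<\delta,\qquad
\|\eta_2-\eta_0\|_{1,p}<\delta .$$
\end{proposition}

\begin{proof}
Consider a sequence of such data with $\delta\to0$, and omit its
index. Write $\eta_i=(a_i,\xi_i)$ and $\zeta_i=\xi_i^b$. Since
$\xi_2\to\xi_0$ in $W^{1,p}$ and the area of $\Delta_b$ tends to zero,
$\|d\xi_2\|_{L^p(\Delta_b)}\to0$. Lemma \ref{neck} then gives
\begin{equation}\label{conv}
\zeta_2\to\xi_0\ \text{ uniformly},\qquad
\nabla\zeta_2\to\nabla\xi_0\ \text{ in }L^p,
\end{equation}
and shows that the last two terms of \eqref{filled} at $\eta_2$ tend
to zero. Taking $\eta_2=\eta_0$ and using (E) and (N), we obtain the
first claim.

For the second, assume $\eta_1\ne\eta_2$ and put
$$\eta'=(a',\xi')=(\eta_1-\eta_2)/\|\eta_1-\eta_2\|_{1,p}.$$
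Divide the expression on the left of \eqref{secant} by
$\|\eta_1-\eta_2\|_{1,p}$. It suffices to show that the quotient tends
to zero along a subsequence. The embedding $W^{1,p}\subset C^0$ is
compact, so we may assume that $\eta'$ converges uniformly to some
$\hat\eta=(\hat a,\hat\xi)$. By Lemma \ref{neck}(1), so does
$(\eta')^b$.

The terms $d_Aa'$ and $d_A^*a'$ cancel. The contribution of $N_b$ is
$$ \int_0^1dN_b\big(\eta_2^b+\tau(\eta_1^b-\eta_2^b)\big)(\eta')^b\,d\tau
-dN_{b_0}(\eta_0)\eta', $$
which tends to zero by (N). Next write
$$ E_b(\zeta_1)\nabla\zeta_1-E_b(\zeta_2)\nabla\zeta_2
=(E_b(\zeta_1)-E_b(\zeta_2))\nabla\zeta_2
+E_b(\zeta_1)\nabla(\zeta_1-\zeta_2). $$
After the division, the coefficient of $\nabla\zeta_2$ on the right
converges uniformly to $dE_{b_0}(\xi_0)\hat\xi$. By \eqref{conv}, the
first term on the right therefore has the same limit in $L^p$ as the
term $(dE_{b_0}(\xi_0)\xi')\nabla\xi_0$ of $D\eta'$.

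Put $E=E_{b_0}(\xi_0)$, and note that
$\iota^*\olp\xi'=\pi\,\iota^*d\xi'$ since $\iota$ is holomorphic. The
remaining terms are $(\pi-E)\,d\xi'$ on $\Delta_b$, and
$$ (E_b(\zeta_1)-E)\nabla\xi'
+E_b(\zeta_1)(\nabla R_b\xi'-\beta\,\iota^*d\xi')
+\beta\,(E_b(\zeta_1)-\pi)\,\iota^*d\xi' $$
on its complement. By (E), the difference $E_b(\zeta_1)-E$ tends to
zero uniformly, while $E$ is continuous and equals $\pi$ at the nodes.
This disposes of the term on $\Delta_b$ and of the first term
displayed. The second tends to zero by Lemma \ref{neck}(1). For the
third, split each annulus at radius $r^{1/2}$ and use Lemma
\ref{neck}(2). On the inner part, $E_b(\zeta_1)-\pi$ tends to zero
uniformly and $\iota^*d\xi'$ is bounded in $L^p$. On the outer part,
the coefficient is bounded and $\iota^*d\xi'$ tends to zero in $L^p$.
\end{proof}

\step{Step 4: Contraction}

\begin{proof}[Proof of Theorem \ref{glue}]
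Take $\kappa=1/(2\|D^{-1}\|)$ and the corresponding $\delta$. By Lemma
\ref{neck}(1) there is $\rho\in(0,\delta)$ such that
$\|\eta-\eta_0\|_{1,p}\le\rho$ implies
$\|\eta^b-\eta_0\|_\infty<\delta$, for $b$ near $b_0$. On this closed
ball in $\cW$, the map
$$ \eta\mapsto\eta-D^{-1}(\hF_b(\eta)-c) $$
has Lipschitz constant $1/2$, by \eqref{secant}. It moves $\eta_0$ by
an amount that tends to zero as $s=(b,c)\to s_0$. So for $s$ near
$s_0$ it has a fixed point $\eta$, and $\eta\to\eta_0$ as $s\to s_0$.
By \eqref{equiv} and Lemma \ref{regular}, $\eta^b$ defines a solution
$m(s)$, and $m(s)\to m_0$.

Let $\cU$ be an open neighborhood of $m_0$ on which
$\|(a,\zeta)-\eta_0\|_\infty<\delta$, and take $S$ so small that
$m(S)\subset\cU$. By Lemma \ref{fill} and \eqref{equiv}, any solution
in $\cU$ over $s$ has the form $\eta_1^b$ with $\hF_b(\eta_1)=c$.
Apply \eqref{secant} with $\eta_2=\eta$. It gives
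$\|D(\eta_1-\eta)\|\le\kappa\|\eta_1-\eta\|_{1,p}$, so $\eta_1=\eta$.

Finally, letting $\eta_1\to\eta_2=\eta$ in \eqref{secant} gives
$\|d\hF_b(\eta)-D\|\le\kappa$. Hence $d\hF_b(\eta)$ is invertible. Its
component on $\Delta_b$ is $\olp\xi'$. It therefore maps the pairs
$(a',\xi')$ with $\xi'$ holomorphic on $\Delta_b$ bijectively to the
elements of $\cL$ that vanish on $\Delta_b$. On these pairs it is the
composition of $\eta'\mapsto(\eta')^b$, which is onto by Lemma
\ref{fill}, with $d\cF_b(\eta^b)$. So $d\cF_b(\eta^b)$ is bijective,
that is, $m(s)$ is non-degenerate.
\end{proof}

\step{Step 5: Continuity and smoothness on strata}

From now on $\cU$, $S$ and $m(s)=(b,A_s,u_s)$ are those given by
Theorem \ref{glue} for $m_0=(0,A,u)$. Stratify $S$ by the set of nodes
$w$ with $t_w(b)=0$. The strata are manifolds, by Theorem \ref{FM}(1).

\begin{proposition}\label{family}
The solutions $m(s)$, with the last $l$ markings forgotten, form a
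stratified-smooth deformation of $(C,A,u)$ over $S$.
\end{proposition}

\begin{proof}
Let $s_1\in S$, and apply Theorem \ref{glue} at the non-degenerate
solution $m(s_1)$. The solutions it provides converge to $m(s_1)$ as
$s\to s_1$. So for $s$ near $s_1$ they lie in $\cU$ and equal $m(s)$.
Thus $m$ is continuous.

Along the stratum through $s_1$ no gluing takes place. Trivialize the
normalized family smoothly near $s_1$, preserving the nodes and the
sections used in \eqref{G}, \eqref{H} and \eqref{K}. On the principal
component this gives a smooth family of diffeomorphisms of $\Sigma$,
which we lift to $P$. After pull-back, the equations are posed on a
fixed nodal curve and a fixed bundle, with smooth coefficients
depending smoothly on $s$. By elliptic regularity their linearization
at $m(s_1)$ is invertible on $W^{j,p}$ for every $j\ge1$. The implicit
function theorem gives solutions depending smoothly on $s$ in
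$W^{j,p}$, and these equal $m(s)$ by uniqueness. As $s_1$ and $j$ are
arbitrary, the family is smooth on each stratum.
\end{proof}

\step{Step 6: Universality}

Shrink $S$ so that two conditions hold for all $s\in S$. First, the
derivative of \eqref{G} along the gauge orbit of $m(s)$ is invertible
as a map $W^{1,2p}\to W^{-1,2p}$. Second, each $z_{n+i}$ is a
non-degenerate zero of $h_i\circ u_s$. Both hold at $s=0$ by Step 1.
They persist by the continuity of $m$ and Lemma \ref{regular}.

\begin{proposition}\label{universal}
The family over $S$ is a universal deformation of each of its fibers.
\end{proposition}

\begin{proof}
Let $(C'_s,A'_s,u'_s)$, $s\in S'$, be a deformation of the fiber at
$s_1\in S$, with base point $o$. We may assume that its central fiber
equals that fiber, and we shrink $S'$ freely.

We first arrange \eqref{G}. Evaluated on $g(A'_s,u'_s)$, its left side
is a smooth $W^{-1,2p}$-valued function of $g\in W^{1,2p}$, of
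$A'_s\in L^{2p}$, and of the points $u'_{s,\Sigma}(q_i)$. By the
implicit function theorem it has a unique zero $g_s$ near the
identity, and $s\mapsto g_s\in W^{1,2p}$ is stratified-smooth. The
equation $d_A^*(g_sA'_s-A)=0$ is elliptic in $g_s$, so each $g_s$ is
smooth. The implicit function theorem in $W^{j,2p}$ then shows that
$g_s$ is smooth along the strata in every Sobolev norm. The form
$a_s=g_sA'_s-A$ is continuous in $L^{2p}$ and satisfies
$$ d_A^*a_s=0,\qquad
d_Aa_s=-F_A-\tfrac12[a_s\wedge a_s]-\Phi(g_su'_{s,\Sigma})\Vol_\Sigma .$$
The right side is continuous in $L^p$, because its last term is
bounded and varies continuously away from the attaching points. Hence
$a_s$ is continuous in $W^{1,p}\subset C^0$. So the transformed family
is again stratified-smooth, and we replace the given family by it.

Next we arrange \eqref{H}. By Lemma \ref{regular}, the function
$h_i\circ u'_s$ varies continuously in $C^1$ near the point $z_{n+i}$
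of the central fiber. It therefore has a unique zero near that point,
and this zero is stratified-smooth in $s$. Add these zeros as
markings. Lemma \ref{classify} gives a stratified-smooth map
$b:S'\to B$ and identifies $C'_s$ with $C_{b(s)}$.

Now $m'(s)=(b(s),A'_s,u'_s)$ is a continuous map $S'\to\cM$, with
$m'(o)=m(s_1)\in\cU$. It is a solution over
$$\psi(s)=\big(b(s),\mu(m'(s))\big).$$
By Theorem \ref{glue}, $m'(s)=m(\psi(s))$ near $o$. The map $\psi$ is
continuous and smooth on strata. It sends each stratum locally into a
stratum, because the number of nodes is constant there and the
conditions $t_w\ne0$ are open. This proves existence.

For uniqueness, let $(\tilde\phi_s,\tilde g_s)$ be an isomorphism of
the original family with the pull-back by some $\tilde\psi$, equal to
the identity at $o$. The relation $\tilde g_sA'_s=A_{\tilde\psi(s)}$
expresses the derivative of $\tilde g_s$ in terms of $\tilde g_s$ and
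the two connections. So $\tilde g_s$ tends to the identity in $C^1$ as
$s\to o$. Since it achieves \eqref{G}, it equals $g_s$ near $o$. The
points $\tilde\phi_s^{-1}(z_{n+i})$ are then zeros of
$h_i\circ g_su'_s$ close to $z_{n+i}$, so they are the markings added
above. A stable curve determines its point of $B$ and has no
non-trivial automorphisms. Hence $\tilde\phi_s$ and the first
component of $\tilde\psi$ are those constructed above, and \eqref{K}
determines the second component.
\end{proof}

\step{Step 7: Isomorphic fibers}

By universality, each $\gamma\in\Aut(C,A,u)$ extends uniquely to a
germ of an automorphism of the family, covering a map
$s\mapsto\gamma s$. By uniqueness these germs form an action. The
group is finite, so it acts on the family over arbitrarily small
neighborhoods $S$ of $0$.

\begin{proposition}\label{fibers}
For $S$ sufficiently small, the fibers at $s$ and $s'$ are isomorphic
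only if $s'=\gamma s$ for some $\gamma\in\Aut(C,A,u)$.
\end{proposition}

\begin{proof}
Let $s_\nu,s'_\nu\to0$, and let $(\phi_\nu,g_\nu)$ be an isomorphism
from the fiber at $s_\nu$ to the fiber at $s'_\nu$. It suffices to
find $\gamma$ with $s'_\nu=\gamma s_\nu$ along a subsequence. The
relation $g_\nu A_{s_\nu}=A_{s'_\nu}$ bounds the derivative of
$g_\nu$. So a subsequence converges uniformly, and then in $C^1$, to
some $g$. This limit fixes $A$ and $u_\Sigma$, so $g\in\Gamma$.

We may also assume that the points $\phi_\nu^{-1}(z_{n+i})$ converge
to points $y_i\in C$. Then $gu(y_i)=u(z_{n+i})$. By \eqref{generic},
the $y_i$ are distinct from each other, from the nodes, and from
$z_1,\dots,z_n$. Regard the sequence together with its limit as a
stratified space whose strata are points, and apply Lemma
\ref{classify} with these extra markings. It shows that the $\phi_\nu$
converge to a map $\phi:C\to C$ which is a contraction of unstable
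bubbles. Source and target have the same number of components, so
nothing is contracted. Thus $\gamma=(\phi,g)$ is an automorphism of
$(C,A,u)$, and together with the $(\phi_\nu,g_\nu)$ it forms an
isomorphism of families. The uniqueness in Proposition \ref{universal}
gives $s'_\nu=\gamma s_\nu$ for large $\nu$.
\end{proof}

Propositions \ref{family}, \ref{universal} and \ref{fibers} prove
Theorem \ref{main}.

\begin{remark}
One may prefer to require that families also converge with all
derivatives away from the nodes and attaching points, as in Gromov
convergence. Theorem \ref{main} holds with that convention too. Our
family has this property by Lemma \ref{regular}. If a deformation has
it, then the relation $g_sA'_s=A_{\psi(s)}$ gives the same convergence
for the gauge transformations of Step 6.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} K.~Behrend and Yu.~Manin, {\em Stacks of stable maps and
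Gromov--Witten invariants}, Duke Math. J. 85 (1996), 1--60.

\bibitem{CGS} K.~Cieliebak, A.~R.~Gaio and D.~Salamon, {\em
$J$-holomorphic curves, moment maps, and invariants of Hamiltonian
group actions}, Internat. Math. Res. Notices (2000), 831--882.

\bibitem{FO} K.~Fukaya and K.~Ono, {\em Arnold conjecture and
Gromov--Witten invariant}, Topology 38 (1999), 933--1048.

\bibitem{FM} W.~Fulton and R.~MacPherson, {\em A compactification of
configuration spaces}, Ann. of Math. 139 (1994), 183--225.

\bibitem{GW} E.~Gonz\'alez and C.~Woodward, {\em Deformations of
symplectic vortices}, arXiv:0811.3711.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, {\em Applications
of polyfold theory I: The polyfolds of Gromov--Witten theory}, Mem.
Amer. Math. Soc. 248 (2017); arXiv:1107.2097.

\bibitem{HT} M.~Hutchings and C.~H.~Taubes, {\em Gluing
pseudoholomorphic curves along branched covered cylinders II},
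J. Symplectic Geom. 7 (2009), 29--133.

\bibitem{Liu} G.~Liu, {\em On linear part of filled-section in
splicing}, arXiv:1810.03186.

\bibitem{MS} D.~McDuff and D.~Salamon, {\em $J$-holomorphic curves and
symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{Mu} I.~Mundet i Riera, {\em Hamiltonian Gromov--Witten
invariants}, Topology 42 (2003), 525--553.

\bibitem{Pa} J.~Pardon, {\em An algebraic approach to virtual
fundamental cycles on moduli spaces of pseudo-holomorphic curves},
Geom. Topol. 20 (2016), 779--1034.

\bibitem{RRS} J.~Robbin, Y.~Ruan and D.~Salamon, {\em The moduli space
of regular stable maps}, Math. Z. 259 (2008), 525--574.

\bibitem{Sik} J.-C.~Sikorav, {\em The gluing construction for normally
generic $J$-holomorphic curves}, arXiv:math/0102004.

\bibitem{Sim} T.~Sim\v{c}evi\'c, {\em A Hardy space approach to
Lagrangian Floer gluing}, Ph.D. thesis, ETH Z\"urich, 2014;
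arXiv:1410.5998.

\bibitem{Sw} M.~Swaminathan, {\em Rel-$C^\infty$ structures on
Gromov--Witten moduli spaces}, arXiv:1910.12264.

\end{thebibliography}

\end{document}
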